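# Ultimate squeezing of the light emitted by a quantum well in a microcavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum well in a microcavity inherits only part of the squeezing of the light that drives it, at most 50% when the cavity and exciton decay rates are equal. We let the coherent pump depend on measurements of the reflected light and find the smallest possible exciton quadrature variance, exactly, for any coupling, detuning, decay rates, detection efficiency and delay. The bound covers non-Gaussian inputs and arbitrary adaptive measurements, and squeezed vacuum with homodyne detection saturates it. For equal decay rates, strong coupling and ideal detection, the steady-state variance falls from $(1+e^{-2r})/2$ to $e^{-r}$, where $r$ is the squeeze parameter, and this holds at any fixed detuning. We also find the exact optimum over all passive cavities and coherent feedback loops. It scales as $e^{-2r/3}$.

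## I. INTRODUCTION

Excitons in a quantum well (QW) couple strongly to the field of a microcavity [1], and their interactions can squeeze light [2,3]. At low density the system is linear and the squeezing must come from outside [4,5]. For a cavity driven by a coherent pump and a squeezed vacuum, Sete, Das and Eleuch [6] found that the exciton quadrature variance, which measures the squeezing of the fluorescence, is

$$V=1-\frac{\kappa}{\kappa+\gamma}\,(1-e^{-2r})\tag{1}$$

at resonance and strong coupling. Here $\kappa$ and $\gamma$ are the cavity and exciton decay rates. Off resonance their variance grows without bound with $r$. The floor $\gamma/(\kappa+\gamma)$ in Eq. (1) follows at every coupling strength from the recent sum rules of Massel [7], and pulsed transfer in the same model is also limited by loss [8].

Measurement is known to help in related problems. Homodyne feedback enhances existing intracavity squeezing [9], and squeezed probes improve feedback cooling [10]. Squeezed ancillas with homodyne detection and feedforward give squeezing gates [11] and repair imperfect transducers [12]. Optimal Gaussian feedback is described by Riccati equations [13], and it has been compared with coherent feedback [14]. The closest general limit is that of Genoni, Mancini and Serafini [15]. It concerns Gaussian monitoring of the whole environment, and for the present system it lies at or below $e^{-2r}$. What is the true limit when the fluorescence must be left untouched, but any measurement may be made on the reflected light?

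We answer this question exactly. We derive a lower bound valid for non-Gaussian and adaptive strategies, and we show that it can be reached at any prescribed time for all parameters. We then show how to hold it in the steady state. Finally we let the cavity itself be arbitrary, which gives a limit set by the QW and the source alone.

The protocols combine the ideas of Refs. [9,11–13]. The new results are the explicit optima and the proofs that no other strategy does better. The proofs use the quantum Cramér–Rao inequality [16], familiar from waveform estimation [17], together with the duality of filtering and control [18]. They also use trajectories that produce no output, which appear in the theory of quantum memories [19].

## II. MODEL AND QUANTUM LANGEVIN EQUATIONS

We use the linear model of Ref. [6], without the strong coupling approximation. Let $z=(a,b)^T$ collect the cavity and exciton operators. In the frame of the cavity,

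$$\dot z=Az+[\varepsilon(t)+\sqrt\kappa\,F]\,e_1+\sqrt\gamma\,G\,e_2,\qquad 
A=\begin{pmatrix}-\kappa/2&g\\-g&-\gamma/2-i\Delta\end{pmatrix}.\tag{2}$$

Here $g>0$ is the coupling, $\Delta$ the exciton-photon detuning and $\varepsilon$ the complex pump amplitude. The incident field $F$ and the exciton vacuum noise $G$ have delta-function commutators. The $e_j$ are unit vectors and $E_j=e_je_j^\dagger$, so $A+A^\dagger=-\kappa E_1-\gamma E_2$.

The reflected light is collected with efficiency $\eta$. The collected field, divided by $\sqrt\eta$, is

$$Y=\sqrt\kappa\,a-F+\sqrt\ell\,Z,\qquad \ell=(1-\eta)/\eta,\tag{3}$$

where $Z$ is vacuum noise. We write $X[O]=O+O^\dagger$, use $\|\cdot\|$ for the $L^2$ norm in time, and set

$$s=e^{-2r},\qquad \sigma=s+\ell,\qquad D=\frac{1-s}{\sigma},\qquad \Lambda_0=\frac{\kappa+\gamma}2,\qquad \delta=\frac{\kappa-\gamma}2 .$$

Our figure of merit is $V=\operatorname{Var}X[b]$, which equals one in vacuum. The choice of quadrature is a phase convention. The fluorescence $\sqrt\gamma\,b-G$ has normally ordered quadrature variance $\gamma(V-1)$ [20]. It lies outside the feedback loop, so $V<1$ means squeezing of a free field.

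We allow every protocol that obeys the following rules.

1. The source emits light in one or more consecutive blocks. Each block is freshly prepared in a state that may depend on earlier measurement results and may be entangled with an ancilla kept by the controller. No quadrature is noisier than the antisqueezed quadrature of the squeezed vacuum:
$$\operatorname{Var}X\!\left[\int u^*F\,dt\right]\le \|u\|^2/s\quad\text{for all }u.\tag{4}$$
2. The controller may perform any operations and measurements on the collected light and the ancillas. Light reflected at time $t$ becomes available at $t+\tau$.
3. The pump is any function of the available results. No runs are discarded.

The controller acts at finitely many, arbitrarily dense times, and continuous feedback is understood as the limit. The initial cavity-exciton state is independent of the inputs, and its largest quadrature variance $V_{\rm i}$ is finite. The scheme of Ref. [6] obeys these rules. So do frequency-dependent squeezing, two-mode squeezing with a retained idler, and photon counting.

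## III. LOWER BOUND ON THE QUADRATURE VARIANCE

The controller cannot correct a displacement that it cannot see. Let $\zeta(t)\in\mathbb C^2$ and the complex functions $u,v,w$ satisfy

$$\dot\zeta=A\zeta+\sqrt\kappa\,u\,e_1+\sqrt\gamma\,v\,e_2\qquad(0\le t\le T),\tag{5}$$

$$\sqrt\kappa\,\zeta_1-u+\sqrt\ell\,w=0\qquad(0\le t\le T-\tau).\tag{6}$$

Fix a protocol. Displace $z(0),F,G,Z$ by $\theta/2$ times $\zeta(0),u,v,w$, with $\theta$ real.

Between two actions of the controller, the evolution for a given record is linear. It therefore turns input displacements into the output displacements given by Eqs. (2) and (3), up to a phase. By Eq. (6), nothing that reaches the controller before time $T$ is displaced, so the displacement commutes with all its operations. By induction over these operations, the final exciton state is the original one displaced by $\theta\zeta_2(T)/2$. Hence $\partial_\theta\langle X[b(T)]\rangle=\operatorname{Re}\zeta_2(T)$.

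We now use four standard properties of the quantum Fisher information $\mathcal I$ [16,21].

- Every observable $O$ obeys $\operatorname{Var}O\ge(\partial_\theta\langle O\rangle)^2/\mathcal I$.
- Operations independent of $\theta$ do not increase $\mathcal I$.
- Appending a fresh system, in a state selected by a classical record, adds the average information of that system.
- The family generated by $e^{-i\theta O/2}$ has $\mathcal I\le\operatorname{Var}O$.

The displacement of $F$ is generated in this way by $O=X[\int(iu)^*F\,dt]$. By Eq. (4), the source blocks together contribute at most $\|u\|^2/s$. Adding the two vacuum inputs and the initial state gives

$$V(T)\ge\frac{[\operatorname{Re}\zeta_2(T)]^2}{V_{\rm i}|\zeta(0)|^2+\|u\|^2/s+\|v\|^2+\|w\|^2}.\tag{7}$$

To choose the displacement, consider the Riccati equation

$$AQ+QA^\dagger+\gamma D E_2-\kappa QE_1Q=0.\tag{8}$$

Since $A$ is stable, it has a solution $Q\ge0$ [22]. Put $q=Q_{11}$, $c=Q_{21}$, $p=Q_{22}$ and $\Lambda=\Lambda_0+\kappa q$. The entries of Eq. (8) read

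$$2g\operatorname{Re}c=\kappa q(1+q),\qquad g(p-q)=(\Lambda+i\Delta)c,\qquad \gamma D=\gamma p+2g\operatorname{Re}c+\kappa|c|^2 .$$

With $m=\kappa^2q(1+q)=(\Lambda-\Lambda_0)(\Lambda+\delta)$, the first two give

$$c=\frac{m}{2g\kappa}\Big(1-\frac{i\Delta}\Lambda\Big),\qquad p=q+\frac{m(\Lambda^2+\Delta^2)}{2g^2\kappa\Lambda}.\tag{9}$$

We insert these in the third, using $m+\gamma\kappa q=\Lambda^2-\Lambda_0^2$ and $m+2\gamma\Lambda=(\Lambda+\Lambda_0)(\Lambda-\delta)$. The result is

$$\boxed{\;(\Lambda^2-\Lambda_0^2)\left[1+\frac{(\Lambda^2-\delta^2)(\Lambda^2+\Delta^2)}{4g^2\Lambda^2}\right]=\kappa\gamma D.\;}\tag{10}$$

For $\Lambda\ge\Lambda_0$ the left side increases from zero to infinity, so the root is unique. Equation (10) is a cubic in $\Lambda^2$, and a quadratic if $\Delta=0$ or $\kappa=\gamma$. We define $V_*=s+\sigma p$, that is,

$$\boxed{\;V_*=s+\sigma\,\frac{\Lambda-\Lambda_0}{\kappa}\left[1+\frac{(\Lambda+\delta)(\Lambda^2+\Delta^2)}{2g^2\Lambda}\right].\;}\tag{11}$$

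Let $K_0=\sqrt\kappa\,Qe_1$. For $t\le T-\tau$ set $K=K_0$ and $P=s+\sigma Q$. Then

$$\sqrt\kappa\,Pe_1=s\sqrt\kappa\,e_1+\sigma K\qquad(t\le T-\tau),\tag{12}$$

and, by Eq. (8),

$$\dot P=AP+PA^\dagger+s\kappa E_1+\gamma E_2-\sigma KK^\dagger .\tag{13}$$

For $t>T-\tau$ set $K=0$ and continue $P$ by Eq. (13). In this last interval $\dot P$ starts from $\sigma K_0K_0^\dagger$ and obeys the homogeneous equation. Therefore

$$V_*(\tau)\equiv P_{22}(T)=V_*+\sigma\int_0^\tau|e_2^\dagger e^{At}K_0|^2dt.\tag{14}$$

Next solve backward in time

$$\dot\xi=-A^\dagger\xi+\sqrt\kappa\,k\,e_1,\qquad k=K^\dagger\xi,\qquad \xi(T)=e_2,\tag{15}$$

and choose

$$\zeta=P\xi,\qquad f=\sqrt\kappa\,\xi_1+k,\qquad u=sf,\qquad v=\sqrt\gamma\,\xi_2,\qquad w=-\sqrt\ell\,k.\tag{16}$$

Differentiating $\zeta$ gives

$$\dot\zeta=A\zeta+s\kappa\xi_1e_1+\gamma\xi_2e_2+k(\sqrt\kappa Pe_1-\sigma K).$$

This is Eq. (5), because at each time either Eq. (12) holds or $k=0$. Equation (12) also gives $\sqrt\kappa\,\zeta_1=u+\ell k$, which is Eq. (6). From Eqs. (5), (6) and (15),

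$$\frac{d}{dt}\,\xi^\dagger P\xi=\sqrt\kappa\,k^*\zeta_1+\sqrt\kappa\,\xi_1^*u+|v|^2=s|f|^2+|v|^2+|w|^2.\tag{17}$$

For $t\le T-\tau$ the right side is a fixed positive definite form in $\xi$, since $f=\sqrt\kappa[(1+q)\xi_1+c^*\xi_2]$ and $v$ vanish together only at $\xi=0$. Thus $\xi(0)$ decays exponentially with $T$.

The denominator in Eq. (7) therefore tends to $V_*(\tau)$, while $\zeta_2(T)=V_*(\tau)$. We conclude that **every allowed protocol satisfies**

$$\liminf_{T\to\infty}V(T)\ge V_*(\tau).\tag{18}$$

## IV. OPTIMAL QUADRATURE SQUEEZING

The same functions give a protocol that saturates Eq. (18). Equations (2), (3) and (15) imply the operator identity

$$b(T)=\xi(0)^\dagger z(0)+\int_0^T\big(k^*Y+\xi_1^*\varepsilon+f^*F+v^*G+w^*Z\big)\,dt.\tag{19}$$

Construct $\xi$ for a delay $\tau'$ slightly larger than $\tau$. Send in broadband squeezed vacuum, phase modulated so that $X[e^{-i\arg f(t)}F]$ is the squeezed quadrature. Measure $X[e^{-i\arg k(t)}Y]$ by homodyne detection.

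The number $J=X[\int k^*Y\,dt]$ is then available during a final window of length $\tau'-\tau$. There $\xi_1$ is not identically zero, because $\dot\xi_1(T)=g$. In that window alone, apply the pump

$$\varepsilon(t)=-\frac{J\,\xi_1(t)}{2\int_{\rm window}|\xi_1|^2dt}.$$

This cancels $J$ in $X[b(T)]$. Apart from the decaying initial term, the remaining variance is $s\|f\|^2+\|v\|^2+\|w\|^2$, which tends to $V_*(\tau')$ by Eq. (17).

Letting $\tau'\to\tau$, we find that **$V_*(\tau)$ is the exact infimum of the variance at a prescribed late time, for all parameters.** Non-Gaussian inputs, entangled idlers and photon counting give no advantage. We now set $\tau=0$ and examine three limits.

*No detection.* As $\eta\to0$ we have $D\to0$. Expanding Eq. (10) to first order gives

$$V_0=1-(1-s)\,\frac{4g^2\kappa(\kappa+\gamma)}{(\kappa+\gamma)^2(4g^2+\kappa\gamma)+4\kappa\gamma\Delta^2}.\tag{20}$$

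This is the best that can be done by shaping the input alone. It reduces to Eq. (1) as $g\to\infty$.

*Strong coupling.* As $g\to\infty$, $\Lambda^2\to\Lambda_0^2+\kappa\gamma D$. For $\kappa=\gamma$ this gives

$$V_*=\frac{\sqrt{1-\eta+\eta e^{-2r}}-(1-\eta)}{\eta},\tag{21}$$

which equals $e^{-r}$ at $\eta=1$. Equation (1) is the arithmetic mean of the two reservoir variances, and optimal feedback replaces it by their geometric mean. For large $r$, Eq. (21) tends to $\sqrt{1-\eta}/(1+\sqrt{1-\eta})$. The 50% limit is thus passed for every $\eta>0$.

*Strong input squeezing.* For $\eta=1$ and $r\to\infty$ with the other parameters fixed, $\Lambda^4\simeq4g^2\kappa\gamma/s$ and

$$V_*\simeq\frac{2\gamma}\Lambda=\sqrt2\left(\frac{\gamma^3}{g^2\kappa}\right)^{1/4}e^{-r/2}.\tag{22}$$

There is no floor, and the detuning drops out at leading order. The squeezed input plays two roles here. It feeds less noise into the cavity, and it makes the exciton's own vacuum noise visible in the reflected beam, so that the pump can cancel it.

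TABLE I. Values of the closed formulas for $g=5\gamma$ and $\kappa=1.2\gamma$, the parameters of Ref. [6]. The last two columns assume $\eta=1$.

| $r$ | $\Delta/\gamma$ | Approximate formula of Ref. [6] | $V_0$ | $\Lambda/\gamma$ | $V_*$ |
|---|---|---|---|---|---|
| 1 | 0 | 0.53 | 0.53 | 2.879 | 0.37 |
| 1 | 2 | 2.01 | 0.55 | 2.838 | 0.38 |
| 1.8 | 0 | 0.47 | 0.48 | 5.768 | 0.21 |

## V. STEADY-STATE SQUEEZING

The preceding protocol aims at one instant. We now keep the squeezing and local oscillator phases fixed and squeeze at all times.

Let the carrier lie a frequency $\nu$ above the cavity resonance. In its frame $A$ becomes $A+i\nu$, and $Q$ is unchanged. We write filters as functions of $\lambda=d/dt$. The symbols $\|\cdot\|$, $\operatorname{Re}$ and $\operatorname{Im}$ refer to impulse responses, and a bar conjugates coefficients.

Without the pump, the stationary fields are $b_0=hF+h_GG$ and $Y_0=RF+R_GG+\sqrt\ell Z$, where $d=\det(\lambda-A-i\nu)$ and

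$$h=-\frac{g\sqrt\kappa}{d},\quad h_G=\frac{\sqrt\gamma\,(\lambda+\kappa/2-i\nu)}{d},\quad R=\frac{\kappa(\lambda+\gamma/2+i\Delta-i\nu)}{d}-1,\quad R_G=\frac{g\sqrt{\kappa\gamma}}d .$$

At real frequencies $|R|^2+|R_G|^2=1$.

We squeeze $X[F]$ and measure $X[Y]$. Subtracting the known response to the pump leaves $X[Y_0]$. For a real, stable filter $L$ that vanishes at high frequency, we form $\hat x=L\,X[Y_0]$ and apply

$$\varepsilon=\frac{d(\lambda)}{2g}\,\frac{\Omega^2}{(\lambda+\Omega)^2}\,\hat x.\tag{23}$$

All these filters are causal and stable. Since $b=b_0-g\varepsilon/d$, we obtain

$$X[b]=X[b_0]-\frac{\Omega^2}{(\lambda+\Omega)^2}\,\hat x,$$

and the conjugate quadrature is unchanged. By dominated convergence, as the bandwidth $\Omega$ grows the stationary variance tends to

$$\mathcal E(L)=\operatorname{Var}(X[b_0]-\hat x)=\mathcal E_0(L)+(s^{-1}-s)\,\|\operatorname{Im}(h-LR)\|^2,\tag{24}$$

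where

$$\mathcal E_0(L)=s\|h-LR\|^2+\|h_G-LR_G\|^2+\ell\|L\|^2 .$$

Let $L_*$ be the complex filter with impulse response $k^*(T-t)$, computed in this frame. Equations (17) and (19) give $\mathcal E_0(L_*)=V_*$. The first variation of $\mathcal E_0$ at $L_*$ is linear in $Ru+R_Gv+\sqrt\ell\,w$, which vanishes by Eq. (6). Taking $L=\operatorname{Re}L_*$, we therefore obtain

$$\mathcal E\le V_*+\frac{\|\operatorname{Im}L_*\|^2}{\eta}+(s^{-1}-s)\Big(\|\operatorname{Im}h\|+\|L_*\|\sup_\omega|\operatorname{Im}R|\Big)^2.\tag{25}$$

*Resonance.* For $\Delta=\nu=0$ every filter is real. Hence **$V_*$ is the exact steady-state optimum at resonance**, for all $g,\kappa,\gamma,r$ and $\eta$.

*Detuning at strong coupling.* Place the carrier midway between the two polaritons, at $\nu=\Delta/2$. With $\mu^2=g^2+\Delta^2/4$, Eqs. (9) and (15) give

$$d=\lambda^2+\Lambda_0\lambda+\mu^2+\frac{\kappa\gamma}4+\frac{i\Delta\delta}2,\qquad L_*=\sqrt\kappa\,\frac{c(\lambda+\kappa/2-i\Delta/2)-gq}{d_*},$$

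$$d_*=\lambda^2+\Lambda\lambda+\mu^2+\frac{\Lambda^2}2-\frac{\kappa^2+\gamma^2}8+\frac{i\Delta\delta\Lambda_0}{2\Lambda}.$$

Let $g\to\infty$ with the other parameters fixed. Then $\Lambda$ and $q$ stay bounded, and $c=O(g^{-1})$. The roots of $d$ are $\pm ig-\Lambda_0/2+O(g^{-1})$, and those of $d_*$ have the same form with $\Lambda$ in place of $\Lambda_0$. In both the $L^2$ norm and the supremum over frequency,

$$\frac1d=O(g^{-1}),\qquad \frac\lambda d=O(1),\qquad \operatorname{Im}\frac1d=-\frac{\operatorname{Im}d}{d\bar d}=O(g^{-2}),$$

and likewise for $d_*$. Thus $\|L_*\|=O(1)$, and the three imaginary parts in Eq. (25) are $O(g^{-1})$. It follows that

$$\mathcal E=V_*+O(g^{-2}).\tag{26}$$

Equation (21) therefore holds in the steady state at any fixed detuning. Even without feedback ($L=0$), this carrier gives $V_0+O(g^{-2})$. For $|\Delta|\ll g$, the loss of squeezing found in Ref. [6] comes from keeping the carrier on the bare cavity resonance.

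*Detuning at arbitrary coupling.* Feedback removes the floor even for the carrier of Ref. [6]. For $\nu=0$ and $\eta=1$, Eqs. (2) and (3) give

$$g\sqrt\kappa\,X[b_0]=(\lambda+\kappa/2)X[Y_0]+(\lambda-\kappa/2)X[F].$$

Choose $W=\lambda^3(\lambda+4\beta)/(\lambda+\beta)^4$ with $\beta\ge\gamma$, so that $1-W=O(\lambda^{-2})$ at high frequency. With $L=(1-W)(\lambda+\kappa/2)/(g\sqrt\kappa)$,

$$X[b_0]-\hat x=W\,X[b_0]+\frac{(1-W)(\lambda-\kappa/2)}{g\sqrt\kappa}\,X[F].\tag{27}$$

Here $\operatorname{Im}h=g\sqrt\kappa\,\Delta(\lambda+\kappa/2)/(d\bar d)$. The spectrum of $X[b_0]$ is therefore at most $C(\omega^{-2}+s^{-1}\omega^{-6})$, with $C$ independent of $s$.

Since $|W|\le4\min(1,|\omega/\beta|^3)$, the first term of Eq. (27) has variance $O(\beta^{-1}+s^{-1}\beta^{-5})$. The second has variance $O(s\beta^3)$. Taking $\beta=\gamma s^{-1/4}$ gives $\mathcal E=O(e^{-r/2})$. By Eqs. (18) and (22), **this exponent is optimal in the steady state for every coupling and detuning.**

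## VI. SQUEEZING IN AN ARBITRARY PASSIVE CAVITY

One could also try to improve the squeezing by changing the mirror, adding filters or coherent feedback loops, or switching $\kappa$ and $\Delta$ in time. We now optimize over all such passive linear optics, operated on a schedule fixed in advance. We assume $g>\gamma/4$.

Treat all the light, inside and outside the cavity, as one field with one-photon space $\mathcal H$. Its initial state may be entangled with ancillas and has all quadrature variances at most $1/s$. The exciton starts in vacuum.

In the interaction picture of the optics and of the exciton frequency, the exciton couples at time $t$ to a mode $\chi_t\in\mathcal H$ of norm at most $g$. The controller may measure any light that has left for good, meaning modes orthogonal to all later $\chi_t$. It may apply coherent pumps that depend on the results.

Displacements now lie in $\mathcal H\oplus\mathbb Ce_b$ and obey

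$$\dot\zeta=A_t\zeta+\sqrt\gamma\,v\,e_b,\qquad A_t=\chi_te_b^\dagger-e_b\chi_t^\dagger-\tfrac\gamma2e_be_b^\dagger.\tag{28}$$

Let $M(t)$ be the propagator of $A_t$, which is a contraction, and let $\Pi$ project on $\mathcal H$. The operator $P=1-(1-s)M\Pi M^\dagger$ satisfies

$$P\ge s,\qquad P(0)=s\Pi+e_be_b^\dagger,\qquad \dot P=A_tP+PA_t^\dagger+\gamma e_be_b^\dagger .$$

Solve $\dot\xi=-A_t^\dagger\xi$ with $\xi(T)=P(T)^{-1}e_b$, and put $\zeta=P\xi$ and $v=\sqrt\gamma\,\xi_b$. Then Eq. (28) holds, $\zeta(T)=e_b$, and $d(\xi^\dagger\zeta)/dt=|v|^2$.

Light that has left for good keeps its displacement until time $T$, when all optical displacements vanish. The controller therefore sees nothing, and the argument leading to Eq. (7) gives

$$\frac1{V(T)}\le\zeta(0)^\dagger P(0)^{-1}\zeta(0)+\|v\|^2=e_b^\dagger P(T)^{-1}e_b.\tag{29}$$

Let $B$ be the restriction of $M(T)$ to $\mathcal H$, and let $S=(1-s)^{-1}-B^\dagger B>0$. Then $P(T)^{-1}=1+BS^{-1}B^\dagger$. By the Cauchy–Schwarz inequality,

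$$e_b^\dagger P(T)^{-1}e_b=1+\sup_{\psi\in\mathcal H,\ |\psi|=1}\frac{|e_b^\dagger B\psi|^2}{(1-s)^{-1}-|B\psi|^2}.\tag{30}$$

The problem has been reduced to the motion of a single photon, $y(t)=M(t)\psi$. Write $|y_b|=\rho\sin\varphi$ and $|\Pi y|=\rho\cos\varphi$, with $\rho(0)=1$ and $\varphi(0)=0$. The ratio in Eq. (30) equals $(1-s)\sin^2\varphi/(\rho^{-2}-1+s)$, evaluated at time $T$.

For almost all $t$, the form of $A_t$ implies

$$\frac{d|y_b|}{dt}\le g|\Pi y|-\frac\gamma2|y_b|,\qquad \frac{d|\Pi y|}{dt}\ge-g|y_b|,\qquad \frac{d\rho^2}{dt}=-\gamma|y_b|^2 .$$

These give a speed limit of the Mandelstam–Tamm type [23] and a loss rate:

$$\dot\varphi\le g-\frac\gamma4\sin2\varphi,\qquad \frac{d}{dt}\ln\rho^{-2}=\gamma\sin^2\varphi.\tag{31}$$

Define

$$\Phi(\varphi)=\int_0^\varphi\frac{\gamma\sin^2x}{g-(\gamma/4)\sin2x}\,dx .$$

Equation (31) gives $d\Phi/dt\le d\ln\rho^{-2}/dt$, and so $\rho^{-2}\ge e^{\Phi(\varphi)}$. Hence **$V(T)\ge V_{\rm ult}$ for every passive cavity, every measurement and every $T$**, where

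$$\boxed{\;\frac1{V_{\rm ult}}=1+\max_{0\le\varphi\le\pi/2}\ \frac{(1-s)\sin^2\varphi}{e^{\Phi(\varphi)}-1+s}.\;}\tag{32}$$

This bound is also tight. Load a squeezed vacuum into a closed, resonant cavity. Equation (31) is then an equality, and $P$ is the covariance matrix of $X[a]$ and $X[b]$. When $\varphi$ reaches its maximizing value, release the light and measure $X[a]$. The conditional variance of $X[b]$ is $1/(P^{-1})_{bb}=V_{\rm ult}$, and an arbitrarily short pump pulse removes the conditional mean. This is the measurement-induced squeezer of Ref. [11], with a partial Rabi oscillation as its beam splitter.

As $s\to0$, the ratio in Eq. (32) stays bounded except near $\varphi=0$, where $e^\Phi-1\simeq\gamma\varphi^3/3g$. The maximum lies at $\varphi^3\simeq6gs/\gamma$, and

$$V_{\rm ult}\simeq\left(\frac{3\gamma^2}{4g^2}\right)^{1/3}e^{-2r/3}.\tag{33}$$

Measurement is essential for this decay. Without it, $b(T)$ contains exciton vacuum noise of weight

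$$1-|B^\dagger e_b|^2\ge1-\max_\varphi e^{-\Phi(\varphi)}\sin^2\varphi>0 .$$

Every passive coherent feedback scheme thus has a floor that is independent of $r$.

A static mirror comes close to Eq. (33) in the steady state. Take $\Delta=0$, $\eta=1$ and $\kappa=(16g^2\gamma/s)^{1/3}$. As $s\to0$, Eq. (10) gives $\Lambda^2\simeq3\kappa^2/4$, and Eq. (11) gives

$$V_*\simeq\frac{2\sqrt3\,\gamma}\kappa\simeq12^{1/6}\,V_{\rm ult}\approx1.51\,V_{\rm ult}.\tag{34}$$

## VII. CONCLUSION

We have determined how much squeezing a linear QW can draw from a source with squeeze parameter $r$. For a given microcavity the optimum is fixed by Eqs. (10), (11) and (14), and it requires only squeezed vacuum, homodyne detection and a modulated pump. Neither the 50% limit nor the loss of squeezing with detuning is fundamental. Over all passive cavities the optimum is Eq. (32), and for large $r$ a static cavity with stationary feedback comes within 1.8 dB of it.

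One case remains partly open. With nonzero detuning and finite coupling, $V_*$ is exact at a prescribed time. For continuous operation we have shown only that it is reached to order $g^{-2}$ and has the correct exponent in $r$.

The results assume the linear model, so the exciton number, which is of order $e^{2r}$, must stay in the low-density range. Intracavity parametric gain is outside their scope. Equation (14) also shows that the loop must act within the polariton lifetime, which is beyond electronic feedback for picosecond excitons. In that case $V_*$ is still the variance conditioned on the recorded current. Slower systems governed by Eq. (2), such as cavity magnons [8], are better suited to closing the loop.
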